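\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\yd{\mathcal{YD}}
\newcommand\ext{\mathrm{Ext}}
\newcommand\cd{\mathrm{cd}}
\newcommand\ccd{\mathrm{ccd}}
\newcommand\cdgs{\mathrm{cd}_{\rm GS}}
\newcommand\gdgs{\mathrm{gd}_{\rm GS}}
\newcommand\pd{\mathrm{pd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}

\title{Gerstenhaber-Schack cohomological dimension of non-cosemisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

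\begin{abstract}
Let $A$ be a Hopf algebra with bijective antipode, and let $\cd(A)$ and $\ccd(A)$ be the global dimensions of its underlying algebra and coalgebra. We prove that the Gerstenhaber-Schack cohomological dimension of $A$, when finite, lies between $\cd(A)$ and $\cd(A)+\ccd(A)$, that it is the upper end for twisted Calabi-Yau Hopf algebras, and that every position in this interval occurs. Finiteness need not be assumed for graded Hopf algebras whose degree zero part is cosemisimple of Kac type. For Hopf algebras of type ${\rm FP}_\infty$ satisfying Radford's formula, in particular for those of Kac type, the global dimension of the category of Yetter-Drinfeld modules is either $\cd(A)+\ccd(A)$ or infinite.
\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra $A$ has a Hochschild cohomological dimension $\cd(A)$, which depends only on its multiplication, and a Gerstenhaber-Schack cohomological dimension $\cdgs(A)$, which depends only on its tensor category of comodules. This paper deals with the following problem, a quantitative form of \cite[Question 1.2]{bi16} and \cite[Question 1.3]{bi22}.

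\begin{question}\label{ques}
By how much can $\cdgs(A)$ and $\cd(A)$ differ, and when do they agree?
\end{question}

Bichon proved in \cite{bi16} that $\cd(A)\leq\cdgs(A)$, and that equality holds if $A$ is cosemisimple of Kac type ($S^2=\id$). Still for cosemisimple $A$, he later obtained equality when $S^4=\id$ \cite{bi18}, and when $\cdgs(A)$ is finite \cite{bi22}. Outside the cosemisimple case equality can fail, as Etingof observed for $\C[x]$ with $x$ primitive (see \cite{bi22}), and we know of no earlier general bound on the difference. The motivating problem of \cite{bi16}, the monoidal invariance of $\cd$, has since been treated by other means: it fails in general \cite{zhu}, and holds when both dimensions are finite \cite{rz,bi26}.

We show that the missing term is the global dimension $\ccd(A)$ of the category of $A$-comodules, which vanishes exactly when $A$ is cosemisimple. Antipodes are assumed to be bijective throughout. Our first result (Theorem \ref{upper}) is that
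\begin{equation}\label{main}
\cd(A)\leq \cdgs(A)\leq \cd(A)+\ccd(A)
\end{equation}
for every Hopf algebra with $\cdgs(A)$ finite. The case $\ccd(A)=0$ is the theorem of \cite{bi22}. We then remove the finiteness assumption for all graded Hopf algebras whose degree zero part $A_0$ is cosemisimple of Kac type, and for many filtered ones (Theorem \ref{filtered}). The case $A=A_0$ is the theorem of \cite{bi16}.

In the other direction, if $A$ is twisted Calabi-Yau, the inequality of \cite{bi16} improves to
$$\cdgs(A)\geq \cd(A)+\ccd(A),$$
so that $\cdgs(A)$ is either this sum or infinite (Theorem \ref{duality}). For example $\cdgs(U(\mathfrak g))=2\dim\mathfrak g$ for a finite-dimensional Lie algebra, and $\cdgs(\mathcal O(G))=\dim G+\dim R_u(G)$ for a linear algebraic group with unipotent radical $R_u(G)$.

One would like the formula $\cdgs(A)=\cd(A)+\ccd(A)$ to hold in general, or at least $\cd(A)=\cdgs(A)<\infty$ to force cosemisimplicity. Both statements are false, and \eqref{main} is optimal. For any integers $0\leq e\leq c$ we construct a smooth pointed Hopf algebra with
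$$\ccd(A)=c \quad\text{and}\quad \cdgs(A)=\cd(A)+e$$
(Theorem \ref{range}). Moreover $\cdgs(A)$ can be infinite while $\cd(A)$ and $\ccd(A)$ are finite (Proposition \ref{infinite}).

The sum formula is restored if one uses Gerstenhaber-Schack cohomology with two coefficients. The corresponding dimension $\gdgs(A)$ is the global dimension of the category of Yetter-Drinfeld modules, and is again a monoidal invariant. We prove (Theorem \ref{global}) that
$$\gdgs(A)\in\{\cd(A)+\ccd(A),\ \infty\}$$
for every Hopf algebra of type ${\rm FP}_\infty$ whose antipode satisfies Radford's formula. This covers all Noetherian Hopf algebras of Kac type, cosemisimple or not.

Section 2 collects the definitions and one isomorphism on which all the general results rest. The upper bounds are proved in Section 3 and the lower bounds in Section 4. The examples are in Section 5.

\section{Preliminaries}

\subsection{Notations and conventions}
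The base field is $\C$, and all Hopf algebras have bijective antipode. Modules and comodules are right ones unless stated otherwise, their categories are $\M_A$ and $\M^A$, and coactions are written $\rho(v)=v_{(0)}\otimes v_{(1)}$. A character $\chi$ and a group-like element $g$ define a one-dimensional module $\C_\chi$ and a one-dimensional comodule $\C_g$. We say that $A$ is of type ${\rm FP}_\infty$ if $\C_\varepsilon$ has a resolution by finitely generated projective modules, and smooth if it has such a resolution of finite length.

A Yetter-Drinfeld module is a module and comodule satisfying
$$\rho(v\cdot a)=v_{(0)}\cdot a_{(2)}\otimes S(a_{(1)})v_{(1)}a_{(3)}.$$
These form an abelian category $\yd=\yd_A^A$, which has enough injectives.

\subsection{Cohomological dimensions}
By Taillefer's theorem \cite{tai}, the Gerstenhaber-Schack cohomology of a pair $X,V\in\yd$ is $\ext^*_\yd(X,V)$, and in particular $H^*_{\rm GS}(A,V)=\ext^*_\yd(\C,V)$. Put
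$$\pd_\yd(X)=\sup\{n : \ext^n_\yd(X,-)\neq0\},\qquad \cdgs(A)=\pd_\yd(\C),\qquad \gdgs(A)=\sup_X\pd_\yd(X).$$
The number $\cd(A)$ is the projective dimension of $\C_\varepsilon$ \cite[Proposition 2.2]{bi16}, and also the global dimension of the algebra $A$ \cite{ll}. We write $\ccd(A)$ for the global dimension of $\M^A$. For pointed Hopf algebras this is the primitive cohomological dimension of \cite{wzz}. The following fact is standard.

\begin{lemma}\label{ccd}
The number $\ccd(A)$ is the injective dimension of the trivial comodule. For any group-like $g$, it also equals $\sup\{n : \ext^n_{\M^A}(\C_g,-)\neq 0\}$.
\end{lemma}

\begin{proof}
The injective comodules are the direct summands of direct sums of copies of $A$, and they are stable under tensoring, on either side, by any comodule. Tensoring an injective resolution of $\C$ by a comodule gives the first assertion. Minimal injective resolutions show that the injective dimension of $W$ is detected by the spaces $\ext^n_{\M^A}(X,W)$ with $X$ simple, and these are isomorphic to $\ext^n_{\M^A}(\C_g,\C_g\otimes W\otimes X^*)$.
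\end{proof}

\subsection{Free and co-free Yetter-Drinfeld modules}
We follow \cite[Section 4]{bi16}. The free Yetter-Drinfeld module $W\boxtimes A$ on a comodule $W$ is $W\otimes A$ with
$$(w\otimes a)\cdot b=w\otimes ab,\qquad \rho(w\otimes a)=w_{(0)}\otimes a_{(2)}\otimes S(a_{(1)})w_{(1)}a_{(3)}.$$
The co-free Yetter-Drinfeld module $M\#A$ on a module $M$ is $M\otimes A$ with
$$(m\otimes a)\cdot b=m\cdot b_{(2)}\otimes S(b_{(1)})ab_{(3)},\qquad \rho=\id\otimes\Delta.$$
These two exact functors are respectively left and right adjoint to the exact forgetful functors, so
\begin{equation}\label{adj}
\ext^*_\yd(W\boxtimes A,X)\simeq\ext^*_{\M^A}(W,X),\qquad \ext^*_\yd(X,M\#A)\simeq\ext^*_A(X,M).
\end{equation}
Taking $X=\C$ gives the inequality $\cd(A)\leq\cdgs(A)$ of \cite{bi16}, as well as $\ccd(A)\leq\gdgs(A)$.

The two constructions agree on the regular objects. Isomorphisms of this kind are familiar in the theory of Doi-Hopf modules, see \cite{cmz}.

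\begin{lemma}\label{regular}
The map
$$\phi:A\boxtimes A\longrightarrow A\#A,\qquad b\otimes a\longmapsto a_{(2)}\otimes S(a_{(1)})ba_{(3)}$$
is an isomorphism in $\yd$, with $\phi^{-1}(a\otimes b)=S^2(a_{(1)})bS^{-1}(a_{(3)})\otimes a_{(2)}$. Consequently:
\begin{enumerate}
\item if $J$ is an injective comodule, then $J\boxtimes A$ is a direct summand of $F\#A$ for some free module $F$;
\item if $P$ is a projective module, then $P\#A$ is projective as a module.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi(b\otimes a)=(1\otimes b)\cdot a$, so $\phi$ is the morphism corresponding by adjunction to the colinear map $b\mapsto1\otimes b$. The formula for the inverse holds because each of
$$S(a_{(2)})S^2(a_{(1)}),\quad S^2(a_{(2)})S(a_{(1)}),\quad S^{-1}(a_{(2)})a_{(1)},\quad a_{(2)}S^{-1}(a_{(1)})$$
equals $\varepsilon(a)1$. Assertions (1) and (2) follow by taking direct sums and summands.
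\end{proof}

\section{Upper bounds}

\subsection{The general case}
As in \cite{bi22,bi26}, we use the classical fact that the last non-zero $\ext$ functor is right exact. Lemma \ref{regular} takes the place of the twisted averaging of \cite{bi22}.

\begin{theorem}\label{upper}
Let $A$ be a Hopf algebra and let $X\in\yd_A^A$. If $\pd_\yd(X)$ is finite, then
$$\pd_A(X)\leq\pd_\yd(X)\leq\pd_A(X)+\ccd(A).$$
In particular each of $\cdgs(A)$ and $\gdgs(A)$ is either infinite or at most $\cd(A)+\ccd(A)$.
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{adj}. For the second we may assume that $X\neq 0$ and that $c=\ccd(A)$ is finite. Put $p=\pd_A(X)$. If $J$ is an injective comodule, then $\ext^i_\yd(X,J\boxtimes A)=0$ for $i>p$, by Lemma \ref{regular} and \eqref{adj}. Any comodule $W$ has an injective resolution of length $c$, which gives an exact sequence
$$0\to W\boxtimes A\to J^0\boxtimes A\to\cdots\to J^c\boxtimes A\to0.$$
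Hence $\ext^i_\yd(X,W\boxtimes A)=0$ for $i>p+c$.

Let $n=\pd_\yd(X)$ and choose $V$ with $\ext^n_\yd(X,V)\neq0$. The action $V\boxtimes A\to V$ is an epimorphism and $\ext^n_\yd(X,-)$ is right exact. So $\ext^n_\yd(X,V\boxtimes A)\neq0$, and $n\leq p+c$.
\end{proof}

\subsection{Filtered Hopf algebras}
We turn to a criterion for finiteness. The next lemma is a form of the averaging argument of \cite[Proposition 5.9]{bi16}.

\begin{lemma}\label{kac}
Let $H$ be a cosemisimple Hopf algebra of Kac type, and let $T\in\yd_H^H$ be projective as a module. Then the action $T\boxtimes H\to T$ has a section in $\yd_H^H$.
\end{lemma}

\begin{proof}
The Haar integral $h$ of $H$ is a trace. For $V\in\yd_H^H$, the morphism $\rho:V\to V\#H$ has the usual colinear retraction $r(v\otimes a)=h(S(v_{(1)})a)v_{(0)}$. It is $H$-linear, because
\begin{align*}
r((v\otimes a)\cdot b)&=h\big(S(b_{(4)})S(v_{(1)})S^2(b_{(2)})S(b_{(1)})ab_{(5)}\big)\,v_{(0)}\cdot b_{(3)}\\
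&=h\big(S(v_{(1)})ab_{(3)}S(b_{(2)})\big)\,v_{(0)}\cdot b_{(1)}=r(v\otimes a)\cdot b.
\end{align*}
Thus $\ext^1_\yd(T,V)$ embeds in $\ext^1_\yd(T,V\#H)=\ext^1_H(T,V)=0$.
\end{proof}

A Hopf filtration of $A$ is an exhaustive filtration $A_0\subset A_1\subset\cdots$ such that $1\in A_0$, $A_iA_j\subset A_{i+j}$, $\Delta(A_n)\subset\sum_iA_i\otimes A_{n-i}$ and $S(A_n)\subset A_n$. Then $A_0$ and $\gr A$ are Hopf algebras.

\begin{proposition}\label{reso}
Let $A$ have a Hopf filtration with $A_0$ cosemisimple of Kac type and $r=\cd(\gr A)$ finite. For every $X\in\yd_A^A$ there is an exact sequence
$$0\to Y\to F_{r-1}\to\cdots\to F_0\to X\to0$$
in $\yd_A^A$, where the $F_i$ are free, and $Y$ is the union of subobjects $0=Y^{-1}\subset Y^0\subset Y^1\subset\cdots$ such that each $Y^n/Y^{n-1}$ is a direct summand of a free Yetter-Drinfeld module.
\end{proposition}

\begin{proof}
Put $H=A_0$ and $B=\gr A$. Call $V\in\yd_A^A$ filtered if it is given an exhaustive filtration $(V_n)_{n\geq0}$ with
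$$V_i\cdot A_j\subset V_{i+j},\qquad\rho(V_n)\subset\textstyle\sum_iV_i\otimes A_{n-i}.$$
A subobject of a filtered object is filtered by the induced filtration, as one sees by using a basis of $A$ adapted to its filtration. Since $X$ embeds through $\rho$ in $X\#A$, which is filtered by the $X\otimes A_n$, we can regard $X$ as filtered.

If $V$ is filtered, so is $V\boxtimes A$ for the tensor product filtration, and the action maps $(V\boxtimes A)_n$ onto $V_n$. Its kernel $V'$ is therefore filtered, with an exact sequence of $B$-modules
$$0\to\gr V'\to\gr V\otimes B\to\gr V\to0.$$
Starting from $X$ and repeating this $r$ times, we obtain an exact sequence as in the statement, in which $Y$ is filtered and $N=\gr Y$ is a projective $B$-module.

The graded $H$-module $T=N/NB_{>0}=\bigoplus_nT_n$ is projective. Choose $H$-linear sections of the surjections $Y_n\to N_n\to T_n$. The induced map $T\otimes_HB\to N$ is surjective by the graded Nakayama lemma. It splits because $N$ is projective, so its kernel $K$ satisfies $K=KB_{>0}$ and is zero. As $T$ is flat over $H$, this map is the graded map associated with the filtered map $T\otimes_HA\to Y$, which is thus an isomorphism of filtered $A$-modules.

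Let $Y^n=Y_n\cdot A$. This is a subobject of $Y$, since $Y_n$ is a subcomodule, and it corresponds to $\bigoplus_{i\leq n}T_i\otimes_HA$. So $Q=Y^n/Y^{n-1}$ is isomorphic to $T_n\otimes_HA$ as a module, and the image of $Y_n$ in $Q$ is $T_n$. Since $\rho(Y_n)\subset Y_n\otimes H+Y_{n-1}\otimes A$, this image is an object of $\yd_H^H$. Lemma \ref{kac} gives a section $T_n\to T_n\boxtimes H$ of the action. It extends to an $A$-linear section $Q\to T_n\boxtimes A$ of the morphism $T_n\boxtimes A\to Q$. This extension is colinear on $T_n$, which generates $Q$, hence it is colinear by the Yetter-Drinfeld condition.
\end{proof}

\begin{theorem}\label{filtered}
Let $A$ have a Hopf filtration with $A_0$ cosemisimple of Kac type. Assume that $\cd(\gr A)$ is finite, or that the filtration comes from an $\mathbb N$-grading of the Hopf algebra $A$. Then
$$\cd(A)\leq\cdgs(A)\leq\gdgs(A)\leq\cd(A)+\ccd(A).$$
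\end{theorem}

\begin{proof}
We may assume that $\cd(A)$ and $c=\ccd(A)$ are finite, so that $r=\cd(\gr A)$ is finite in both cases. Let $X,V\in\yd$ and take the resolution of Proposition \ref{reso}. By \eqref{adj}, direct summands of free objects have projective dimension at most $c$.

Let $i>c$, and let $V'$ be an $(i-1)$-th cosyzygy of $V$, so that $\ext^i_\yd(-,V)\simeq\ext^1_\yd(-,V')$. Then $\ext^1_\yd(Y^n/Y^{n-1},V')=0$ for all $n$. Given an extension of $Y$ by $V'$, a splitting over $Y^{n-1}$ therefore extends to $Y^n$, and in the limit the extension splits. Hence $\pd_\yd(Y)\leq c$ and $\pd_\yd(X)\leq r+c$. So $\gdgs(A)$ is finite, and Theorem \ref{upper} applies.
\end{proof}

The same resolution extends \cite[Corollary 5.11]{bi16}, with no assumption on $\ccd(A)$ or on the second Hopf algebra.

\begin{corollary}
Let $A$ have a Hopf filtration with $A_0$ cosemisimple of Kac type and $\cd(\gr A)$ finite. Then $\cd(A')=\cd(A)$ for every Hopf algebra $A'$ such that $\M^{A'}$ and $\M^A$ are equivalent as linear tensor categories.
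\end{corollary}

\begin{proof}
The induced equivalence $\yd_A^A\simeq\yd_{A'}^{A'}$ preserves the trivial object and the free objects \cite[Theorem 4.1]{bi13}. It sends the resolution of $\C$ in Proposition \ref{reso} to a finite resolution by projective $A'$-modules, the image of $Y$ being the union of a chain with projective successive quotients. Thus $\cd(A')$ is finite, and so is $\cd(A)$. Two finite cohomological dimensions agree under such an equivalence \cite{rz,bi26}.
\end{proof}

\section{Lower bounds}

\subsection{Hopf algebras with duality}
A smooth Hopf algebra $A$ has homological duality in dimension $d$ if $\ext^i_A(\C_\varepsilon,A)=0$ for $i\neq d$. In that case $d=\cd(A)$. It is twisted Calabi-Yau if moreover $D=\ext^d_A(\C_\varepsilon,A)$ is one-dimensional. See \cite{lc} for the equivalent definitions in terms of bimodules. We write ${\rm Cotor}^*_A$ for the derived functors of the cotensor product $\square_A$.

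\begin{theorem}\label{duality}
Let $A$ have homological duality in dimension $d$. Then $D$ has a left comodule structure such that, for every comodule $W$,
$$H^{d+*}_{\rm GS}(A,W\boxtimes A)\simeq{\rm Cotor}^*_A(W,D).$$
If $\delta$ is the injective dimension of this comodule, then $\cdgs(A)\in\{d+\delta,\infty\}$. If $A$ is twisted Calabi-Yau, then
$$\cdgs(A)\in\{\cd(A)+\ccd(A),\ \infty\}.$$
\end{theorem}

\begin{proof}
For an injective comodule $J$ put $F^i(J)=H^i_{\rm GS}(A,J\boxtimes A)$. For a vector space $U$, Lemma \ref{regular}, \eqref{adj} and smoothness give
$$F^i(U\otimes A)\simeq\ext^i_A(\C_\varepsilon,U\otimes A)\simeq U\otimes\ext^i_A(\C_\varepsilon,A),$$
naturally in $U$. So $F^i=0$ for $i\neq d$, and $F^d(U\otimes A)\simeq U\otimes D$.

The coaction $\rho:J\to J\otimes A$ is colinear when the target has coaction $\id\otimes\Delta$. Applying $F^d$ gives a natural map $\eta_J:F^d(J)\to J\otimes D$. Applying $F^d$ to the coassociativity and counit identities gives
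$$(\rho\otimes\id_D)\eta_J=(\id_J\otimes\eta_A)\eta_J,\qquad(\varepsilon\otimes\id_D)\eta_A=\id_D.$$
Thus $\eta_A$ is a left coaction on $D$, and $\eta_J$ takes values in $J\square_AD$. The map $F^d(J)\to J\square_AD$ is bijective for $J=U\otimes A$, hence for all injective $J$.

Let $J^\bullet$ be an injective resolution of $W$. The hypercohomology spectral sequence
$$E_1^{pq}=F^q(J^p)\Longrightarrow H^{p+q}_{\rm GS}(A,W\boxtimes A)$$
has a single non-zero row, the complex $J^\bullet\square_AD$. This proves the first assertion.

The functor ${\rm Cotor}^n_A(-,D)$ commutes with filtered colimits, and for finite-dimensional $W$ its value is $\ext^n(W^*,D)$, computed in left comodules. So $d+\delta$ is the supremum of the degrees in which some free object has non-zero cohomology. If $\cdgs(A)$ is finite, it is attained on a free object, as in the proof of Theorem \ref{upper}, and equals $d+\delta$. Finally, if $\dim D=1$, then $-\square_AD\simeq\Hom^A(\C_g,-)$ for a group-like $g$, and $\delta=\ccd(A)$ by Lemma \ref{ccd}.
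\end{proof}

\subsection{Hopf algebras satisfying Radford's formula}
We say that $A$ satisfies Radford's formula if there are a group-like $g$ and a character $\chi$ with
$$S^4(a)=\chi(a_{(1)})\,ga_{(2)}g^{-1}\,\chi(S(a_{(3)})),\qquad a\in A.$$
This holds if $S^4=\id$, if $S^2$ is conjugation by a group-like or by a character, and if $A$ is co-Frobenius \cite{bbt}. Convolving with $\chi$ and applying $S^{-2}$, we get $S^2(a_{(1)})\chi(a_{(2)})g=\chi(a_{(1)})gS^{-2}(a_{(2)})$, and hence
\begin{equation}\label{radford}
\chi(a_{(2)})\,S^2(a_{(1)})\,g\,S^{-1}(a_{(3)})=\chi(a)g.
\end{equation}
For a comodule $J$, let $J_g=\{j\in J:\rho(j)=j\otimes g\}$, regarded as an $A$-module through $\chi$.

\begin{lemma}\label{trace}
Assume that $A$ satisfies Radford's formula. For a projective module $P$ and an injective comodule $J$, the formula $\Theta(f)(m)=(\id\otimes\chi)f(m\otimes g)$ defines a surjective map
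$$\Theta:\Hom_\yd(P\#A,J\boxtimes A)\longrightarrow\Hom_A(P,J_g),$$
natural in $P$ and $J$.
\end{lemma}

\begin{proof}
Write $f(m\otimes g)=\sum j\otimes a$. The colinearity of $f$ says that $\sum j_{(0)}\otimes\phi(j_{(1)}\otimes a)=\sum j\otimes a\otimes g$, that is,
$$\sum j_{(0)}\otimes j_{(1)}\otimes a=\sum j\otimes S^2(a_{(1)})gS^{-1}(a_{(3)})\otimes a_{(2)}.$$
Applying $\chi$ to the last factor and using \eqref{radford} shows that $\Theta(f)(m)\in J_g$. In $P\#A$ we have
$$m\cdot b\otimes g=\big(m\otimes S^2(b_{(1)})gS^{-1}(b_{(3)})\big)\cdot b_{(2)}.$$
Applying $(\id\otimes\chi)f$ and using \eqref{radford} again gives $\Theta(f)(m\cdot b)=\chi(b)\Theta(f)(m)$. So $\Theta$ is well defined, and it is clearly natural.

Both sides turn direct sums in $P$ into products, so it suffices to prove surjectivity for $P=A$. Let $j\in J_g$. Since $J$ is injective, there is a colinear map $u:A\to J$ with $u(g)=j$. Then $f=(u\otimes\id)\phi^{-1}$ sends $1\otimes g$ to $j\otimes1$, and $\Theta(f)(1)=j$.
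\end{proof}

\begin{theorem}\label{global}
Let $A$ be a Hopf algebra of type ${\rm FP}_\infty$ satisfying Radford's formula. Then
$$\gdgs(A)\geq\cd(A)+\ccd(A),$$
with equality if $\gdgs(A)$ is finite.
\end{theorem}

\begin{proof}
By Theorem \ref{upper} only the inequality has to be proved, and by the remark following \eqref{adj} we may assume that $d=\cd(A)$ and $c=\ccd(A)$ are finite.

Using the antipode and the automorphism $a\mapsto\chi(a_{(1)})a_{(2)}$, we see that the left module ${}_\chi\C$ has projective dimension $d$ and a resolution by finitely generated projectives. Its flat dimension is therefore $d$. So there is a module $M$ with
$$\ext^d_A(M,\C_\chi)\simeq{\rm Tor}^A_d(M,{}_\chi\C)^*\neq0.$$
By Lemma \ref{ccd} there is a comodule $W$ with $E=\ext^c_{\M^A}(\C_g,W)\neq0$. Let $P_\bullet$ be a projective resolution of $M$ of length $d$, and $J^\bullet$ an injective resolution of $W$ of length $c$.

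Both parts of Lemma \ref{regular}, together with \eqref{adj}, give $\ext^i_\yd(P_p\#A,J^q\boxtimes A)=0$ for $i>0$. Hence the double complex $\Hom_\yd(P_\bullet\#A,J^\bullet\boxtimes A)$ computes $\ext^*_\yd(M\#A,W\boxtimes A)$. By Lemma \ref{trace} it surjects onto the double complex $\Hom_A(P_\bullet,J_g^\bullet)$. Both vanish in total degrees greater than $d+c$, so we obtain a surjection in degree $d+c$:
$$\ext^{d+c}_\yd(M\#A,W\boxtimes A)\longrightarrow\ext^d_A(M,E),$$
where $A$ acts on $E$ through $\chi$. The target is non-zero, since $\C_\chi$ is a direct summand of $E$.
\end{proof}

We can now state a converse to the equality theorem of \cite{bi16}.

\begin{corollary}
Let $A$ be a smooth Hopf algebra of Kac type. Then $\gdgs(A)=\cd(A)$ if and only if $A$ is cosemisimple. If $A$ is moreover twisted Calabi-Yau, this is also equivalent to $\cdgs(A)=\cd(A)$.
\end{corollary}

\begin{proof}
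If $A$ is cosemisimple, apply Theorem \ref{filtered} with $A=A_0$. Conversely, the equalities force $\ccd(A)=0$, by Theorems \ref{global} and \ref{duality} respectively.
\end{proof}

\section{Applications and examples}

\subsection{Enveloping algebras and algebraic groups}

\begin{corollary}\label{classical}
Let $\mathfrak g$ be a finite-dimensional Lie algebra, and let $G$ be a linear algebraic group with unipotent radical $N$. Then
$$\cdgs(U(\mathfrak g))=2\dim\mathfrak g,\qquad\cdgs(\mathcal O(G))=\dim G+\dim N.$$
\end{corollary}

\begin{proof}
These Hopf algebras are twisted Calabi-Yau, of dimensions $\dim\mathfrak g$ and $\dim G$. Their coradical filtrations are Hopf filtrations, with $A_0=\C$ and $A_0=\mathcal O(G/N)$. By the Poincar\'e-Birkhoff-Witt theorem and the Levi decomposition, $\gr A$ is a polynomial algebra over $A_0$ in $\dim\mathfrak g$, respectively $\dim N$, variables. So $\cdgs=\cd+\ccd$ by Theorems \ref{filtered} and \ref{duality}. The coalgebra $U(\mathfrak g)$ is the symmetric coalgebra on $\mathfrak g$, of global dimension $\dim\mathfrak g$. For a rational $G$-module $W$ we have $H^*(G,W)\simeq H^*({\rm Lie}(N),W)^{G/N}$ \cite{ho}, which gives $\ccd(\mathcal O(G))=\dim N$.
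\end{proof}

\subsection{Equality without cosemisimplicity}
Fix $q\in\C^*$, not a root of unity. Let $\Gamma$ be the free abelian group on $g,s,t$, and let $\Lambda=\langle s,t\rangle$. Let $B$ be the algebra generated by $\C\Gamma$ and an element $x$, subject only to the relation
$$xg=qgx.$$
It is a Hopf algebra in which $\Gamma$ consists of group-likes, $\Delta(x)=1\otimes x+x\otimes g$ and $S(x)=-xg^{-1}$. We have $S^2(b)=gbg^{-1}$ for all $b\in B$. The elements $x_\lambda=\lambda^{-1}x\lambda$, $\lambda\in\Lambda$, freely generate a subalgebra $R$, and multiplication $\C\Gamma\otimes R\to B$ is bijective. Giving $x$ degree $1$ makes $B=\bigoplus_jB_j$ a graded Hopf algebra with $B_0=\C\Gamma$, so $B$ is pointed.

Over any Hopf algebra $A$, let the class of \emph{perfect} Yetter-Drinfeld modules be the smallest one that contains the $W\boxtimes A$ with $\dim W<\infty$, and contains the third term of a short exact sequence whenever it contains two. A perfect object $X$ has a finite resolution by finitely generated projective $A$-modules. By \eqref{adj} and the five lemma, $\ext^*_\yd(X,-)$ commutes with filtered colimits, and $\pd_\yd(X)$ is finite if $\ccd(A)$ is.

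\begin{theorem}\label{example}
The trivial Yetter-Drinfeld module over $B$ is perfect, and
$$\cd(B)=\cdgs(B)=3,\qquad\ccd(B)=1,\qquad\gdgs(B)=4.$$
\end{theorem}

\begin{proof}
We resolve $\C$ by analogues of Verma modules, and then use a central operator in the manner of Casselman and Osborne \cite{co}.

\emph{Step 1: a resolution.} For $m\in\Z$ let $L_m=\C_{g^m}\boxtimes B$, identified with $B$ as a module. Left multiplication by an element of $\Gamma$ is an endomorphism of $L_m$ in $\yd$. Put
$$M_0=L_0/\big((g-1)L_0+(s-1)L_0+(t-1)L_0\big),\qquad M_1=L_1/(g-q)L_1,$$
and let $e_0,e_1$ be the classes of $1$. As $B$ is free over $\C\Gamma$, Koszul complexes give a resolution of $M_0$ of length $3$ by finite sums of copies of $L_0$, and a resolution of $M_1$ of length $1$ by copies of $L_1$. We have $(e_0x)g=qe_0x$ and
$$\rho(e_0x)=e_0\otimes x+e_0x\otimes g+e_0g\otimes S(x)g=e_0x\otimes g.$$
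So $e_1\mapsto e_0x$ defines a morphism $M_1\to M_0$. It sends $e_1\lambda r$ to $e_0x_\lambda r$, for $\lambda\in\Lambda$ and $r\in R$. Since $M_1\simeq\C\Lambda\otimes R$ and $M_0\simeq R$, and $R$ is free on the $x_\lambda$, the sequence
\begin{equation}\label{verma}
0\to M_1\to M_0\to\C\to0
\end{equation}
is exact. Hence $\C$ is perfect, and $B$ is smooth.

\emph{Step 2: comodules.} The Hopf algebra map $B\to\C\langle g\rangle$ given by $g\mapsto g$, $s,t\mapsto1$, $x\mapsto0$ defines a grading $X=\bigoplus_{m\in\Z}X_m$ on every comodule, with
$$\rho(X_m)\subset\textstyle\sum_{j\geq0}X_{m-j}\otimes B_j.$$
Let $B'=\C\langle g\rangle R$. The coalgebra $B$ is the direct sum of the subcoalgebras $\lambda B'$, $\lambda\in\Lambda$. We write $X'$ for the summand of $X$ belonging to $B'$, so that $\ext^*_{\M^B}(\C_{g^m},X)=\ext^*_{\M^{B'}}(\C_{g^m},X')$.

The simple $B'$-comodules are the $\C_{g^m}$. The injective hull of $\C_{g^m}$ is $g^mR$, and $g^mR/\C g^m$ lies in degrees $>m$. Therefore, if $X'$ lies in degrees $\geq0$, the $j$-th term of its minimal injective resolution lies in degrees $\geq j$, and
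\begin{equation}\label{vanish}
\ext^j_{\M^B}(\C_{g^m},X)=0\quad\text{for }j>m.
\end{equation}

\emph{Step 3: central operators.} For $X\in\yd_B^B$ define $\sigma,\theta:X\to X$ by
$$\sigma(v)=q^{-m}v\cdot g\quad(v\in X_m),\qquad\theta(v)=v_{(0)}\cdot S(v_{(1)})g.$$
The bijection $\sigma$ is $B$-linear because $X_m\cdot\Gamma\subset X_m$ and $X_m\cdot x\subset X_{m+1}$. It is colinear because $g^{-1}bg=q^jb$ for $b\in B_j$. For the Drinfeld operator $u(v)=v_{(0)}\cdot S(v_{(1)})$, the Yetter-Drinfeld condition gives
$$u(v\cdot b)=u(v)\cdot S^2(b),\qquad\rho(u(v))=u(v_{(0)})\otimes S^2(v_{(1)}).$$
Since $S^2$ is conjugation by $g$, it follows that $\theta$ is a morphism in $\yd$. Thus the operators
$$z_m=\theta-q^{m(1-m)}\sigma^{1-m},\qquad m\in\Z,$$
are natural endomorphisms of the identity functor of $\yd$. In particular they commute, and each acts on $\ext^*_\yd(X,V)$ in the same way through $X$ as through $V$. The operator $z_m$ kills every $v$ with $\rho(v)=v\otimes g^m$. On $\C$ it is the scalar $1-q^{m(1-m)}$, which is non-zero for $m\neq0,1$.

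\emph{Step 4: the dimensions.} The operator $z_m$ vanishes on $L_m$, since it kills the generator. So $\ext^*_{\M^B}(\C_{g^m},\C)=\ext^*_\yd(L_m,\C)$ is zero unless $m\in\{0,1\}$. By \eqref{vanish} the trivial comodule has injective dimension at most $1$. As $B$ is not cosemisimple, $\ccd(B)=1$.

Let $X\in\yd$. We claim that $H^j_{\rm GS}(B,X)=0$ for $j>3$. The $z_m$ with $m<0$ act invertibly on $H^*_{\rm GS}(B,X)$, and $H^*_{\rm GS}(B,-)$ commutes with filtered colimits. So we may replace $X$ by its localization at these operators, and assume that they are bijective on $X$. The subcomodule $\bigoplus_{m<0}X'_m$ then has zero socle, and is zero. By \eqref{vanish} and \eqref{adj},
$$\ext^j_\yd(L_0,X)=0\ \text{ for }j>0,\qquad\ext^j_\yd(L_1,X)=0\ \text{ for }j>1.$$
By Step 1, $\ext^j_\yd(M_0,X)=0$ for $j>3$ and $\ext^j_\yd(M_1,X)=0$ for $j>2$, and \eqref{verma} proves the claim.

Since $B$ is free over $\C\Gamma$, we get $3=\cd(\C\Gamma)\leq\cd(B)\leq\cdgs(B)\leq3$. Finally $S^4$ is conjugation by $g^2$, so $\gdgs(B)=4$ by Theorems \ref{filtered} and \ref{global}.
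\end{proof}

\subsection{The possible values of the difference}

\begin{lemma}\label{kunneth}
Consider the Hopf algebras with finite $\ccd$ whose trivial Yetter-Drinfeld module is perfect. This class is stable under tensor products, and $\cd$, $\ccd$ and $\cdgs$ are additive on it.
\end{lemma}

\begin{proof}
Let $A,A'$ be in the class. The additivity of $\cd$ is the K\"unneth formula for smooth algebras. A tensor product of injective resolutions of comodules over $A$ and $A'$ is an injective resolution over $A\otimes A'$. This gives the K\"unneth formula for comodules, with finite-dimensional first arguments, and then the additivity of $\ccd$ by Lemma \ref{ccd}.

We have $(W\boxtimes A)\otimes(W'\boxtimes A')\simeq(W\otimes W')\boxtimes(A\otimes A')$. By \eqref{adj} and the five lemma it follows that, for perfect $X$ and $X'$, the object $X\otimes X'$ is perfect and the external product
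$$\ext^*_\yd(X,V)\otimes\ext^*_\yd(X',V')\longrightarrow\ext^*_\yd(X\otimes X',V\otimes V')$$
is bijective. So $A\otimes A'$ is in the class, and $n=\cdgs(A\otimes A')$ is finite and at least $\cdgs(A)+\cdgs(A')$. Now $H^n_{\rm GS}$ is non-zero on the free object over some comodule. By compatibility with filtered colimits and the long exact sequence, this comodule can be taken simple, hence of the form $W\otimes W'$. The K\"unneth formula then gives $n\leq\cdgs(A)+\cdgs(A')$.
\end{proof}

\begin{theorem}\label{range}
For any integers $0\leq e\leq c$, there is a smooth pointed Hopf algebra $A$ with $\ccd(A)=c$ and $\cdgs(A)=\cd(A)+e$.
\end{theorem}

\begin{proof}
Let $P=\C[y]$ with $y$ primitive. Multiplication by $y$ on $\C\boxtimes P$ is an injective morphism with cokernel $\C$, so $\C$ is perfect. We have $\cd(P)=\ccd(P)=1$ and $\cdgs(P)=2$ by Corollary \ref{classical}. By Theorem \ref{example} and Lemma \ref{kunneth}, we can take $A=B^{\otimes(c-e)}\otimes P^{\otimes e}$.
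\end{proof}

\subsection{The finiteness assumption}
Zhu \cite{zhu} found monoidally equivalent Hopf algebras of global dimensions $1$ and $\infty$. We use a pair of the same kind, enlarged so that the coalgebra becomes hereditary. Pointed Hopf algebras with $\ccd=1$ are studied in \cite{wzz}.

\begin{proposition}\label{infinite}
There is a Noetherian pointed Hopf algebra $A$ with $\cd(A)\leq2$, $\ccd(A)=1$ and $\cdgs(A)=\infty$.
\end{proposition}

\begin{proof}
For $\lambda,\mu\in\C$, let $T(\lambda,\mu)$ be generated by $g^{\pm1},x$ with $xg=-gx$ and $x^2=\lambda g^2-\mu$. The assignment $g\mapsto2gx^2$, $x\mapsto2\lambda g^2x$ defines a derivation of this algebra. Let $C(\lambda,\mu)$ be the Ore extension by an element $y$ with
$$[g,y]=2gx^2,\qquad[x,y]=2\lambda g^2x.$$
It has basis $g^ix^jy^l$, with $i\in\Z$, $j\in\{0,1\}$ and $l\geq0$. The formulas
$$\Delta(g)=g\otimes g,\quad\Delta(x)=1\otimes x+x\otimes g,\quad\Delta(y)=1\otimes y+y\otimes g^2+x\otimes gx$$
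define coassociative algebra maps $C(\lambda,\mu)\to C(\lambda,\nu)\otimes C(\nu,\mu)$. Indeed $\Delta(x)$ and $\Delta(g)$ anticommute, and
\begin{align*}
\Delta(x)^2&=1\otimes x^2+x^2\otimes g^2=\lambda\Delta(g)^2-\mu,\\
[\Delta(g),\Delta(y)]&=g\otimes[g,y]+[g,y]\otimes g^3=2\Delta(g)\Delta(x)^2,\\
[\Delta(x),\Delta(y)]&=1\otimes[x,y]+[x,y]\otimes g^3+2x^2\otimes g^2x=2\lambda\Delta(g)^2\Delta(x).
\end{align*}
Filter these algebras by giving $g,x,y$ the degrees $0,1,2$. Each $C(\lambda,\lambda)$ is a filtered bialgebra with degree zero part $\C\langle g\rangle$, hence a pointed Hopf algebra. Moreover $\gr C(\lambda,\mu)=C(0,0)$. So the two canonical maps of the bicomodule algebra $C(1,0)$ are bijective, because their associated graded maps are. By \cite{sc}, $A=C(1,1)$ and $A'=C(0,0)$ have equivalent tensor categories of comodules, and hence the same $\ccd$ and $\cdgs$.

The algebra $T(1,1)$ is a crossed product of $\C[x,(1+x^2)^{-1}]$ by $\Z/2\Z$, so it is Noetherian of global dimension $1$. Thus $A$ is Noetherian and $\cd(A)\leq2$. The algebra $A'$ is free over $\C[x]/(x^2)$, so $\cdgs(A')\geq\cd(A')=\infty$.

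It remains to compute $\ccd(A')$. The injective hull $I$ of the trivial comodule has basis $u_{2l}=y^l$, $u_{2l+1}=y^lx$. For $n\geq1$, the coefficient of $u_{n-1}$ in $\Delta(u_n)\in I\otimes A'$ is a non-zero multiple of $g^{n-1}x$. So $I/\C$ has socle $\C_g$ and embeds in $gI$. For the grading given by the projection $A'\to\C\langle g\rangle$, both have dimension $1$ in each degree $n\geq1$ and vanish in the other degrees. Hence $I/\C\simeq gI$ is injective, and $\ccd(A')=1$.
\end{proof}

\end{document}
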